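\documentclass[onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\SM}{\mathbf{D}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title{Near-Optimal Helper-Independent Repair of Any Number of Failures in Determinant Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Determinant codes attain the optimal trade-off between storage and single-failure repair bandwidth in $(n,k=d,d)$ systems. We show that the same codes are nearly optimal for every number $e$ of simultaneous failures. At mode $m$, a new helper-independent repair scheme has bandwidth within a factor $1+\min\{2(e-1),\,d/m-1\}/(d+1)$ of the minimum over all exact-repair codes with the same storage, linear or not, for every $n\ge d+e$. When $m/d\to x$, the fraction of its content that a helper sends drops from the previously known $1-(1-x)^e$ to the optimal $ex/(1+(e-1)x)$. We also determine the exact minimum bandwidth of a determinant code when all helpers use the same linear repair encoder. The scheme codes across stripes and rests on Hall's theorem for spaces of matrices. The converse is an information-theoretic bound valid for all $e$.
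\end{abstract}

\section{Introduction}
A distributed storage system spreads a file over unreliable nodes and rebuilds lost nodes from surviving ones. In an $(n,k,d)$ regenerating code~\cite{dimakis}, each of $n$ nodes holds $\alpha$ symbols of an encoded file of size $F$, any $k$ nodes determine the file, and any $d$ nodes can act as helpers in a repair. We consider exact repair, in which the lost content itself must be reproduced.

For $k=d$ and a single failure the problem is solved. Layered codes~\cite{layered} treat $n=d+1$, and the determinant codes of Elyasi and Mohajer~\cite{det} reach the same points for every $n$. They are optimal among linear codes~\cite{prakash,shortened}, and Tian recently proved that they are optimal among all codes~\cite{tian}. In~\cite[Theorem~1]{source}, Elyasi and Mohajer showed that their parameters
\begin{equation}\label{eq:param}
(\alpha,\beta,F)=\left(\binom dm,\ \binom{d-1}{m-1},\ m\binom{d+1}{m+1}\right),\qquad 1\le m\le d,
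\end{equation}
can be achieved with \emph{helper-independent} repair, meaning that a helper need not know who the other helpers are. The integer $m$ is called the mode, and $\beta$ is the download per helper.

\subsection{Multiple Failures in Determinant Codes}
Suppose that $e$ nodes fail together and that a repair center downloads an average of $\beta_e$ symbols from each of $d$ helpers. Theorems~2 and~3 of~\cite{source} give, respectively,
\begin{equation}\label{eq:old}
\beta_e=\binom dm-\binom{d-e}m
\qquad\text{and}\qquad
\bar\beta_e=\frac md\left[\binom{d+1}{m+1}-\binom{d-e+1}{m+1}\right].
\end{equation}
The first scheme sends the span of the single-failure messages. The second repairs the nodes in turn and reuses repaired nodes as helpers. Duursma, Li and Wang~\cite{moulin} extended the first formula to codes with $k<d$ that have the parameters of cascade codes~\cite{cascade}. We know of no improvement on~\eqref{eq:old} for determinant codes.

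Other codes have been designed for this centralized repair model. The minimum-storage point is achieved in~\cite{yebarg}. Zorgui and Wang~\cite{zw1} found the cut-set bound and showed that most interior points on it cannot be met by exact repair. For $n=d+e$ they constructed layered codes with $\alpha/F=r/(n(r-e))$ and $\beta_e/\alpha=(r-1)/(n-1)$, where $e<r\le n$~\cite{zw2}. These parameters are tied to one value of $e$ and to the length $n=d+e$.

\subsection{Near-Optimal Repair}
We show that a determinant code, with its stored data unchanged, is close to optimal for all $e$ and all $n$ at once. The helpers no longer send the single-failure messages. Instead, they combine several stripes (independent codewords) before sending. This improves~\eqref{eq:old} by a constant factor when $e\ge2$ is fixed and $m$ is proportional to $d$.

A new lower bound shows that the remaining gap is then only $1+O(1/d)$. For $n=d+e$, the codes of~\cite{zw2} approach the same limiting curve, and we do not claim to improve on them there. Our bound shows that this curve is optimal, and our scheme reaches it for every $n$ with a code that is exactly optimal for one failure.

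Several tools come from earlier work. The exterior-algebra description of determinant codes follows~\cite{moulin}. Mixing stripes is familiar from cooperative repair~\cite{shumhu}. Our existence proof uses the theory of noncommutative rank~\cite{fr,iqs}. The converse uses conditional copies of random variables~\cite{zy}, which Tian~\cite{tian} applied to single failures. We combine them with a chain of optimal conditionings modeled on the Harder--Narasimhan filtration.

Section~\ref{sec:main} states the results. Section~\ref{sec:code} recalls the code and describes the repair, and Section~\ref{sec:ex} gives an example. The properties of the scheme are proved in Section~\ref{sec:proofs} and the lower bound in Section~\ref{sec:converse}.

\section{Main Result}\label{sec:main}
\emph{Notation:} We write $[d]=\{1,\dots,d\}$ and set $\binom ab=0$ unless $0\le b\le a$. Entropies are measured in symbols. Storage, file size and bandwidth are counted per stripe.

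A code repairs $e$ failures with bandwidth $\beta_e$ if the following holds for all disjoint sets of nodes $\cE,\cH$ with $|\cE|=e$ and $|\cH|=d$. Each node of $\cH$ sends a function of its content, the messages have total size at most $d\beta_e$, and together they determine the contents of $\cE$. The functions may be nonlinear and may depend on $\cE$ and $\cH$.

\begin{defi}
A repair scheme on $N$ stripes is \emph{uniform} if all helpers apply the same linear map to their $N\alpha$ symbols, and this map depends only on $\cE$.
\end{defi}

Uniform schemes are helper-independent. The schemes in Theorems~1 and~2 of~\cite{source} are uniform with $N=1$.

\begin{thm}\label{thm:main}
Let $1\le m\le d$, $1\le e\le d$ and $n\ge d+e$, and let $\alpha,F$ be as in~\eqref{eq:param}. The determinant code of mode $m$ has a uniform scheme for $e$ failures whose bandwidth $\beta_e^{(m)}$ has the following properties.
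\begin{enumerate}
\item[(i)] It satisfies
\begin{equation}\label{eq:closed}
\beta_e^{(m)}\le\frac{e(m+1)}{e(m+1)+d-m}\binom dm .
\end{equation}
\item[(ii)] If any exact-repair code with the same $n,d,\alpha,F$ repairs $e$ failures with bandwidth $\beta_e$, then
\begin{equation}\label{eq:ratio}
\beta_e^{(m)}\le\left(1+\frac{\min\{2(e-1),\ d/m-1\}}{d+1}\right)\beta_e .
\end{equation}
For $m=d-1$ the scheme is exactly optimal: $\beta_e^{(d-1)}=d-1/e\le\beta_e$.
\item[(iii)] It is at most the first quantity in~\eqref{eq:old}. For $m\ge2$ it is also at most $\bar\beta_e$, and it is strictly smaller if $3\le m\le d-1$ and $2\le e\le d-2$.
\end{enumerate}
One number of stripes serves all values of $e$.
\end{thm}

\begin{remark}
For $e=1$ this is Theorem~1 of~\cite{source} together with its optimality. The factor in~\eqref{eq:ratio} is below $1+1/m$ for every $e$, including $e$ comparable with $d$. For $e\ge d$ the failed nodes determine the file, and the optimal bandwidth $F/d$ is attained by the scheme for $e=d$.
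\end{remark}

\begin{remark}
Fix $e$ and let $d\to\infty$ with $m/d\to x\in(0,1)$. Both quantities in~\eqref{eq:old}, divided by $\alpha$, tend to $1-(1-x)^e$. Our bandwidth and the minimum over all codes, divided by $\alpha$, both tend to
\[
\frac{ex}{1+(e-1)x}.
\]
Table~\ref{tab} gives a finite instance.
\end{remark}

\begin{table}[h]
\caption{The ratio $\beta_e/\alpha$ for $d=100$ and $m=25$.}\label{tab}
\centering
\begin{tabular}{c|ccc}
$e$ & $\bar\beta_e$ of~\cite{source} & upper bound~\eqref{eq:closed} & lower bound~\eqref{eq:lower}\\\hline
2 & 0.438 & 0.409 & 0.398\\
4 & 0.682 & 0.581 & 0.564\\
8 & 0.890 & 0.735 & 0.714
\end{tabular}
\end{table}

Theorem~\ref{thm:main} follows from the next two results. The first identifies the best uniform scheme. Put
\[
\Delta=\binom d{m+1}=d\alpha-F,\qquad a_l=\binom{d-e}{m+1-l},\qquad B_i=\sum_{l=0}^i\binom el a_l .
\]
Call $(z_0,\dots,z_m)$ \emph{feasible} if its entries are nonnegative and, with $z_{m+1}=0$,
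\begin{equation}\label{eq:lp}
\sum_{l=0}^{i}z_la_l+e\sum_{l=0}^{i-1}z_la_{l+1}\le B_i\qquad(0\le i\le m+1).
\end{equation}

\begin{thm}\label{thm:lp}
Under the assumptions of Theorem~\ref{thm:main}, and over any field on which the code is defined, the minimum bandwidth of a uniform scheme, over all numbers of stripes, is exactly
\begin{equation}\label{eq:exact}
\beta_e^{(m)}=\binom dm-\max_{z\ \mathrm{feasible}}\ \sum_{l=0}^mz_la_{l+1}.
\end{equation}
\end{thm}

\begin{thm}\label{thm:lower}
Every $(n,k=d,d)$ code with $n\ge d+e$ that repairs $e$ failures exactly, linear or not, satisfies
\begin{equation}\label{eq:lower}
d\beta_e\ \ge\ \frac{e\,\alpha F}{(d+e)\alpha-F}.
\end{equation}
\end{thm}

\begin{remark}
We do not determine the exact minimum over all codes, and the factor in~\eqref{eq:ratio} cannot be replaced by $1$ in general. Take $m=1$ and $1<e<d$. Then $e$ nodes of the determinant code have entropy $ed-\binom e2=d\bar\beta_e$, so $\bar\beta_e$ is optimal for that code. However, the cooperative codes of~\cite{wz}, used centrally as in~\cite{zw2}, have $\alpha/F=\frac{2d+e-1}{d(d+e)}$ and $\beta_e/F=\frac{2e}{d(d+e)}$, and both values are smaller. For $2\le m\le d-2$, the exact optimum of a determinant code over non-uniform schemes also remains open in general.
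\end{remark}

\section{The Code and Its Repair}\label{sec:code}
\subsection{Code Construction}
Let $U=\F^d$ with standard basis $\epsilon_1,\dots,\epsilon_d$, and write $\Lambda^p$ for the $p$-th exterior power of $U$. The rows of the encoder matrix are functionals $\psi_1,\dots,\psi_n$ on $U$, any $d$ of which are independent.

The message matrix $\SM$ of~\cite{source} has rows indexed by $x\in[d]$ and columns indexed by $m$-subsets $\cI\subseteq[d]$. Identify it with $\sum_{x,\cI}\SM_{x,\cI}\,\epsilon_x\otimes\epsilon_\cI\in U\otimes\Lambda^m$, where $\epsilon_\cI$ is the wedge of the $\epsilon_i$, $i\in\cI$, in increasing order. The $\Delta$ parity equations imposed on $\SM$ are
\[
\sum_{y\in\mathcal J}(-1)^{|\{j\in\mathcal J:\,j\le y\}|}\,\SM_{y,\mathcal J\setminus\{y\}}=0\qquad(|\mathcal J|=m+1).
\]
They say exactly that $\SM$ lies in the kernel of the map $U\otimes\Lambda^m\to\Lambda^{m+1}$, $u\otimes x\mapsto u\wedge x$. Node $j$ stores $(\psi_j\otimes\mathrm{id})(\SM)\in\Lambda^m$.

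For $N$ stripes we tensor with $G=\F^N$, so that node contents lie in $\Lambda^m\otimes G$. Wedge products leave the factor $G$ untouched.

\subsection{Multiple Failure Exact Repair}
Let $\cE=\{f_1,\dots,f_e\}$. Choose a basis $u_1,\dots,u_d$ of $U$ with $\psi_{f_i}(u_j)=\delta_{ij}$ for $i\le e$ and $j\le d$, and put $U_0=\spn(u_{e+1},\dots,u_d)$. Call $u_1,\dots,u_e$ \emph{outer} and the other basis vectors \emph{inner}. A \emph{monomial} is a wedge of distinct basis vectors. Let $\Lambda^p_i$ be the span of the monomials of degree $p$ with at most $i$ outer factors, with $\Lambda^p_{-1}=0$. Then $\dim\Lambda^{m+1}_i=B_i$.

A uniform scheme is specified by the kernel $K\subseteq\Lambda^m\otimes G$ of the repair encoder. Each helper sends its content modulo $K$, so the bandwidth is $\alpha-(\dim K)/N$.

\begin{prop}\label{prop:crit}
For any set of $d$ helpers, the messages determine the contents of $\cE$ if and only if
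\begin{equation}\label{eq:star}
x_1,\dots,x_d\in K\ \text{ and }\ \sum_{j=1}^du_j\wedge x_j=0\quad\Longrightarrow\quad x_1=\dots=x_e=0 .
\end{equation}
\end{prop}

The next two propositions determine how large such a subspace can be.

\begin{prop}\label{prop:exist}
For every rational feasible $z$ there are $N$ and a subspace $K$ satisfying~\eqref{eq:star} with $\dim K=N\sum_lz_la_{l+1}$.
\end{prop}

\begin{prop}\label{prop:upper}
If $K$ satisfies~\eqref{eq:star}, then $\dim K=N\sum_lz_la_{l+1}$ for some feasible $z$.
\end{prop}

The subspace in Proposition~\ref{prop:exist} is built as follows. For each $l$ we choose $z_lN$ generators $\omega_{l,j}\in\Lambda^l\otimes G$ and take
\begin{equation}\label{eq:K}
K=\sum_{l,j}\Lambda_0^{m-l}\wedge\omega_{l,j}.
\end{equation}
With $N=1$ and the single generator $1\in\Lambda^0$, this is $K=\Lambda^m_0$, which gives the first formula in~\eqref{eq:old}. The gain comes from generators of higher degree that mix the stripes.

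Condition~\eqref{eq:star} refers only to the basis $u_1,\dots,u_d$, so one choice of coordinates for the generators works for every $\cE$. Moreover, a scheme on $N$ stripes can be repeated on any multiple of $N$ stripes, so one $N$ serves all $e$.

\section{An Illustrative Example for $d=4$, $m=2$, $e=2$}\label{sec:ex}
Here $(\alpha,F)=(6,20)$, as in the example of~\cite{source}. On four stripes, the two schemes in~\eqref{eq:old} download $20$ and $18$ symbols per helper. We show that $17$ suffice, over any field.

Let $g_1,\dots,g_4$ be a basis of $G$, and put
\[
\omega=u_1\otimes g_1+u_2\otimes g_2,\qquad \omega'=u_1\otimes g_3+u_2\otimes g_4,\qquad G_0=\spn(g_1-g_4,\ g_2,\ g_3).
\]
With $U_0=\spn(u_3,u_4)$, define
\[
K=(u_3\wedge u_4\otimes G_0)\oplus(U_0\wedge\omega)\oplus(U_0\wedge\omega').
\]
Then $\dim K=7$, so each helper sends $24-7=17$ symbols.

To check~\eqref{eq:star}, write $x_j=u_3\wedge u_4\otimes\gamma_j+b_j\wedge\omega+b_j'\wedge\omega'$ with $\gamma_j\in G_0$ and $b_j,b_j'\in U_0$. The terms of $\sum_ju_j\wedge x_j$ that contain both $u_1$ and $u_2$ are
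\[
u_1\wedge b_1\wedge u_2\otimes g_2+u_1\wedge b_1'\wedge u_2\otimes g_4+u_2\wedge b_2\wedge u_1\otimes g_1+u_2\wedge b_2'\wedge u_1\otimes g_3 .
\]
If the sum vanishes, then $b_1=b_1'=b_2=b_2'=0$. The remaining terms have the form
\[
u_3\wedge u_4\wedge(u_1\otimes\gamma_1+u_2\otimes\gamma_2+c\,\omega+c'\omega'),\qquad c,c'\in\F .
\]
Hence $\gamma_1=-cg_1-c'g_3$ and $\gamma_2=-cg_2-c'g_4$. Since both lie in $G_0$, we get $c=c'=0$, and therefore $x_1=x_2=0$.

This scheme corresponds to $z=(3/4,1/2,0)$, and it is the best uniform scheme. Indeed, the constraints~\eqref{eq:lp} for $i=1$ and $i=3$ are $2z_0+z_1\le2$ and $2z_0+5z_1+4z_2\le4$. Adding them with weights $1/8$ and $3/8$ shows that the objective $z_0+2z_1+z_2$ is at most $7/4$.

\section{Proofs of the Repair Properties}\label{sec:proofs}
\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Write $\SM=\sum_ju_j\otimes x_j$ with $x_j\in\Lambda^m\otimes G$. The parity equations read $\sum_ju_j\wedge x_j=0$, and node $f_i$ stores $x_i$. The functionals of the $d$ helpers form a basis of the dual of $U$. So all messages vanish if and only if every $x_j$ lies in $K$. By linearity, the messages determine $x_1,\dots,x_e$ if and only if~\eqref{eq:star} holds.
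\end{proof}

We use the following known analogue of Hall's theorem. For a space $\cB$ of linear maps, $\cB(X')$ denotes the span of all images of a subspace $X'$.

\begin{lem}[{\cite[Theorem~1]{fr}, \cite[Theorem~1.5]{iqs}}]\label{lem:hall}
Let $X,Y$ be finite-dimensional spaces over an algebraically closed field $\mathbb K$, and let $\cB\subseteq\mathrm{Hom}(X,Y)$ be a linear subspace. Suppose that $\dim\cB(X')\ge\dim X'$ for every subspace $X'\subseteq X$. Then, for some $b\le\dim Y+1$, the space $\cB\otimes\mathrm{Mat}_b(\mathbb K)$ contains an injective map $X\otimes\mathbb K^b\to Y\otimes\mathbb K^b$.
\end{lem}

The cited statements assume $\dim X=\dim Y$. To reduce to that case, add to $X$ a summand $X''$ of the missing dimension and add all maps $X''\to Y$ to $\cB$. A subspace not contained in $X$ is then mapped onto $Y$, so the hypothesis is preserved.

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
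We work over the algebraic closure of $\F$ until the last paragraph. For $0\le l\le m$ put
\[
A_l^0=\Lambda_0^{m+1-l},\qquad A_l=\Lambda_1^{m+1-l}=A_l^0\oplus\bigoplus_{t=1}^eu_t\wedge\Lambda_0^{m-l}.
\]
Their dimensions are $a_l$ and $a_l+ea_{l+1}$. Counting inner factors of monomials gives
\begin{equation}\label{eq:prod}
A_l^0\wedge\Lambda^l=\Lambda^{m+1}_l,\qquad A_l\wedge\Lambda^l=\Lambda^{m+1}_{l+1}.
\end{equation}

\textbf{Step 1 (A Hall inequality):} We claim that for all subspaces $X_l\subseteq A_l$,
\begin{equation}\label{eq:hall}
\varphi(X_0,\dots,X_m):=\sum_lz_l\dim X_l-\dim\sum_lX_l\wedge\Lambda^l\ \le\ 0 .
\end{equation}
The function $\varphi$ takes finitely many values and is supermodular under componentwise sum and intersection. So the sum of two maximizers is a maximizer, and there is a unique largest maximizer $(X_l)$. Every automorphism of $U$ that preserves $U_0$ preserves the spaces $A_l$ and the function $\varphi$. It therefore preserves each $X_l$.

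Diagonal automorphisms act on distinct monomials by distinct characters, so $X_l$ is spanned by monomials. Permutations of the inner vectors and of the outer vectors act transitively, up to sign, on the monomials with a given number of outer factors. Suppose that $X_l$ contains a monomial $u_t\wedge b$ with $t\le e$, and that $A_l^0\ne0$. Then some inner vector $u$ is not a factor of $b$, and the substitution $u_t\mapsto u_t+u$ shows that $u\wedge b\in X_l$. Consequently each $X_l$ is $0$, $A_l^0$ or $A_l$.

If all $X_l$ vanish, then $\varphi=0$. Otherwise let $i\le m+1$ be the largest index for which $X_i\neq0$ or $X_{i-1}\not\subseteq A_{i-1}^0$, where spaces with indices outside $\{0,\dots,m\}$ are zero. Then $X_l=0$ for $l>i$, and $X_i\subseteq A_i^0$. By~\eqref{eq:prod}, the space $\sum_lX_l\wedge\Lambda^l$ contains $\Lambda^{m+1}_i$. Thus
\[
\varphi\le\sum_{l<i}z_l(a_l+ea_{l+1})+z_ia_i-B_i\le0
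\]
by~\eqref{eq:lp}. This proves~\eqref{eq:hall}.

\textbf{Step 2 (Choice of the generators):} Choose $N_0$ so that all $z_lN_0$ are integers. Let $X$ be the direct sum over $l$ of $z_lN_0$ copies of $A_l$, and let $Y=(\Lambda^{m+1})^{N_0}$. Let $\cB$ consist of all maps
\[
(y_{l,j})\longmapsto\Big(\sum_{l,j}y_{l,j}\wedge\omega_{l,j,g}\Big)_{g\in[N_0]},\qquad\omega_{l,j,g}\in\Lambda^l .
\]
Given $X'\subseteq X$, let $X_l$ be the sum of its projections to the copies of $A_l$. Then $\dim X'\le N_0\sum_lz_l\dim X_l$, and $\cB(X')=(\sum_lX_l\wedge\Lambda^l)^{N_0}$. By~\eqref{eq:hall}, Lemma~\ref{lem:hall} applies.

The space $\cB\otimes\mathrm{Mat}_b$ has the same form as $\cB$, with $N=bN_0$ in place of $N_0$. We obtain elements $\omega_{l,j}\in\Lambda^l\otimes G$, $1\le j\le z_lN$, such that
\begin{equation}\label{eq:inj}
y_{l,j}\in A_l\ \text{ and }\ \sum_{l,j}y_{l,j}\wedge\omega_{l,j}=0\quad\Longrightarrow\quad\text{all }y_{l,j}=0 .
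\end{equation}

\textbf{Step 3 (Verification):} Define $K$ by~\eqref{eq:K}. Let $x_t=\sum_{l,j}b^t_{l,j}\wedge\omega_{l,j}$ with $b^t_{l,j}\in\Lambda_0^{m-l}$, and suppose that $\sum_tu_t\wedge x_t=0$. The elements $y_{l,j}=\sum_tu_t\wedge b^t_{l,j}$ lie in $A_l$, so they vanish by~\eqref{eq:inj}. The direct sum decomposition of $A_l$ then gives $b^t_{l,j}=0$ for all $t\le e$. This proves~\eqref{eq:star}.

Apply the same argument to any representation of $x_1=0$, with $b^t_{l,j}=0$ for $t>1$. It shows that the map $(b_{l,j})\mapsto\sum b_{l,j}\wedge\omega_{l,j}$ is injective. Hence $\dim K=N\sum_lz_la_{l+1}$.

The coordinates of the generators lie in an extension $\F'$ of $\F$ of some finite degree $s$, so Step~3 holds over $\F'$. Regard $(\F')^N$ as $\F^{sN}$. This leaves~\eqref{eq:star} unchanged and multiplies both $\dim K$ and the number of stripes by $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
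We first record a standard shadow bound. If $G'$ is any finite-dimensional space, $0\le p\le d-e$, and $L\subseteq\Lambda_0^p\otimes G'$, then
\begin{equation}\label{eq:shadow}
\dim(U_0\wedge L)\ge\frac{d-e-p}{p+1}\dim L .
\end{equation}
To see this, order the basis elements $u_\cI\otimes g$ first by $g$ and then by $\sum_{i\in\cI}2^i$. The dimension of a subspace is the number of basis elements that occur as leading terms of its vectors. If $u_\cI\otimes g$ leads $x$ and $u_j$ is inner with $j\notin\cI$, then $u_{\cI\cup\{j\}}\otimes g$ leads $u_j\wedge x$. Each leading term of $L$ thus yields $d-e-p$ leading terms of $U_0\wedge L$, and each of these arises at most $p+1$ times. This proves~\eqref{eq:shadow}.

Let $K_i=K\cap(\Lambda^m_i\otimes G)$. The quotient $\bar K_l=K_l/K_{l-1}$ embeds in
\[
(\Lambda^m_l/\Lambda^m_{l-1})\otimes G\ \cong\ \Lambda_0^{m-l}\otimes\big(\Lambda^l(U/U_0)\otimes G\big).
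\]
Define $z_l$ by $\dim\bar K_l=Nz_la_{l+1}$, taking $z_l=0$ when $a_{l+1}=0$. Then $\dim K_i=N\sum_{l\le i}z_la_{l+1}$.

For $l\le i$, the space $U_0\wedge K_i$ contains $U_0\wedge K_l$, which lies in $\Lambda_l^{m+1}\otimes G$. Its image modulo $\Lambda^{m+1}_{l-1}\otimes G$ is $U_0\wedge\bar K_l$. By~\eqref{eq:shadow} with $p=m-l$, this image has dimension at least $Nz_la_l$. Therefore $\dim(U_0\wedge K_i)\ge N\sum_{l\le i}z_la_l$.

By~\eqref{eq:star}, the map
\[
(K_{i-1})^e\oplus(U_0\wedge K_i)\to\Lambda^{m+1}_i\otimes G,\qquad(x_1,\dots,x_e,y)\mapsto\sum_{t\le e}u_t\wedge x_t+y,
\]
is injective for $0\le i\le m+1$. Comparing dimensions gives~\eqref{eq:lp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
The last constraint in~\eqref{eq:lp} bounds the objective by $\Delta/e$, and the data are integers. So the maximum is attained at a rational point. The theorem now follows from Propositions~\ref{prop:crit}--\ref{prop:upper}.
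\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take the optimal scheme of Theorem~\ref{thm:lp} and bound its bandwidth by exhibiting feasible points. Let $\underline\beta_e=e\alpha F/(d(\Delta+e\alpha))$ be the lower bound of Theorem~\ref{thm:lower}, which is proved in Section~\ref{sec:converse}. For $m=d$ all the bandwidths involved equal $1$, so assume $m<d$.

Let $Q$ be a uniformly random $m$-subset of $[d]$, and obtain $Q^+$ by adding one more uniformly random element. Put $\xi=|Q\cap[e]|$ and $\xi^+=|Q^+\cap[e]|$. Then $\xi\le\xi^+\le\xi+1$, and
\[
\alpha\Pr(\xi=l)=\binom ela_{l+1},\qquad \Delta\Pr(\xi^+=l)=\binom ela_l .
\]
Set $\theta=\Delta/(\Delta+e\alpha)$, so that $\theta e\alpha=(1-\theta)\Delta$. Since $\Delta/\alpha=(d-m)/(m+1)$, we have $1-\theta=e(m+1)/M$, where $M=e(m+1)+d-m$.

\textbf{First point:} Take $z_l=\theta\binom el$. The left side of~\eqref{eq:lp} is at most
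\[
\theta\Delta\Pr(\xi^+\le i)+(1-\theta)\Delta\Pr(\xi\le i-1)\le\Delta\Pr(\xi^+\le i)=B_i .
\]
The objective equals $\theta\alpha$, so $\beta_e^{(m)}\le(1-\theta)\alpha$, which is (i). Moreover,
\[
\frac{(1-\theta)\alpha}{\underline\beta_e}=\frac{d\alpha}F=1+\frac{d/m-1}{d+1}.
\]
This is one half of~\eqref{eq:ratio}.

\textbf{Second point:} Take $z_0=1$, $z_1=0$ and $z_l=\theta\binom el$ for $l\ge2$. The constraints with $i=0,1$ hold with equality. For $i\ge2$ the left side of~\eqref{eq:lp} is at most
\[
B_1+\theta\Delta\Pr(2\le\xi^+\le i)+(1-\theta)\Delta\Pr(2\le\xi\le i-1)\le B_1+\Delta\Pr(2\le\xi^+\le i)=B_i .
\]
With $p_l=\Pr(\xi=l)$, we obtain $\beta_e^{(m)}/\alpha\le p_1+(1-\theta)(1-p_0-p_1)$. In particular $\beta_e^{(m)}\le\alpha(1-p_0)=\binom dm-\binom{d-e}m$, which is the first claim of (iii).

Next use the identity $(d-m-e+1)p_1=em\,p_0$ and the bounds $p_1\le1-p_0\le\mathbb E\xi=em/d$. They give
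\begin{align*}
M\beta_e^{(m)}/\alpha&\le(d-m)p_1+e(m+1)(1-p_0)\\
&=em+e(1-p_0)+(e-1)p_1\ \le\ \frac{em(d+2e-1)}d .
\end{align*}
On the other hand, $M\underline\beta_e/\alpha=em(d+1)/d$. The ratio is at most $1+2(e-1)/(d+1)$, which completes~\eqref{eq:ratio}.

\textbf{Third point:} Let $m\ge2$, and note that $a_m=d-e$ and $a_{m+1}=1$. Take $z_0=1$, $z_1=0$, and
\[
z_l=\frac{\binom ela_l}{a_l+ea_{l+1}}\quad(2\le l<m),\qquad z_m=\frac1d\left[\binom em(d-e)+\binom e{m+1}\right],
\]
with $0/0=0$. Then $z_l\le\binom el$ for $2\le l\le m$, because $\binom e{m+1}\le e\binom em$. For $2\le i\le m$ the left side of~\eqref{eq:lp} is $B_{i-1}+z_ia_i\le B_i$. For $i=0,1,m+1$ equality holds.

If $l<m$ and $a_l>0$, then $a_l/a_{l+1}=(d-e-m+l)/(m+1-l)<d-e$, so $z_la_{l+1}>\binom ela_l/d$ whenever $\binom el>0$. The objective is therefore at least $a_1+(\Delta-B_1)/d$. Using $(d-e)a_1=ma_1+(m+1)a_0$, we get
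\[
d\beta_e^{(m)}\le d\alpha-da_1-\Delta+a_0+ea_1=F-m(a_0+a_1)=d\bar\beta_e .
\]
The inequality is strict if $\binom ela_l>0$ for some $2\le l<m$. When $3\le m\le d-1$ and $2\le e\le d-2$, the index $l=\min\{e,m-1\}$ has this property. This proves (iii).

\textbf{The mode $m=d-1$:} Here $\alpha=d$, $F=d^2-1$, $a_e=1$, and $a_l=0$ for $l<e$. The point with $z_{e-1}=1/e$ and all other entries zero is feasible, so $\beta_e^{(d-1)}\le d-1/e$.

Conversely, in any code, consider the $e$ helpers that send the least. Their messages and the contents of the other $d-e$ helpers determine $d$ nodes, and hence the file. This is the cut-set bound $F\le(d-e)\alpha+e\beta_e$, which here reads $\beta_e\ge d-1/e$.
\end{proof}

\begin{remark}
The price of the improvement is the number of stripes. For the first two points, which give~\eqref{eq:closed} and~\eqref{eq:ratio}, one may take $N_0=M$. Lemma~\ref{lem:hall} then gives $N\le M(M\Delta+1)$ over a sufficiently large field, and the algorithm of~\cite{iqs} finds the generators. We have not tried to minimize $N$.
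\end{remark}

\section{A Lower Bound for Multiple Failures}\label{sec:converse}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Keep any $d+e$ nodes, so that $n=d+e$. Let $W=(W_1,\dots,W_n)$ be their contents, with $H(W)=F>0$ and $H(W_j)\le\alpha$. For a finite random variable $Z$ jointly distributed with $W$, put
\[
A(Z)=\sum_jH(W_j\mid Z),\qquad R(Z)=A(Z)-H(W\mid Z),
\]
\[
\Phi_\lambda(Z)=A(Z)-\lambda R(Z)=\lambda H(W\mid Z)-(\lambda-1)A(Z).
\]
Any $d$ nodes determine $W$. Averaging over the $d$-subsets gives
\begin{equation}\label{eq:R}
H(W\mid Z)\le\frac dnA(Z),\qquad R(Z)\ge\frac enA(Z).
\end{equation}

\textbf{Step 1 (A chain of conditionings):} Fix an integer $L\ge2$, and let $\delta=(n-1)/L$ and $\lambda_i=1+i\delta$. Let $Z_0$ be constant. For $1\le i\le L$, let $Z_i$ maximize $\Phi_{\lambda_i}$ among all finite extensions $(Z_{i-1},Z')$ of $Z_{i-1}$.

The maximum is attained. For each value of $Z_{i-1}$, it is the upper concave envelope of a continuous function of the conditional law of $W$, and by Carath\'eodory's theorem it is attained by a finite mixture.

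For $0\le i\le L$, no extension of $Z_i$ has a larger value of $\Phi_{\lambda_i}$. For $i=0$ this holds because $\Phi_1(Z)=H(W\mid Z)$. Put $Z_{L+1}=(Z_L,W)$, and write $A_i=A(Z_i)$, $R_i=R(Z_i)$ and $T_i=\Phi_{\lambda_i}(Z_i)$.

\textbf{Step 2 (Using the repair messages):} Fix a failed set $\cE$, and let $S=(S_h)_{h\notin\cE}$ be the messages of the other $d$ nodes. Put
\[
s_i=H(S\mid Z_i),\qquad t_i=\sum_{f\in\cE}H(W_f\mid Z_i)+\sum_{h\notin\cE}H(S_h\mid Z_i).
\]
For $0\le i\le L$, let $Y$ be a copy of $Z_{i+1}$ over $(S,Z_i)$. That is, $(S,Z_i,Y)$ has the law of $(S,Z_i,Z_{i+1})$, and $Y$ is independent of $W$ given $(S,Z_i)$. Since $\Phi_{\lambda_i}(Z_i,Y)\le\Phi_{\lambda_i}(Z_i)$,
\[
\lambda_iI(W;Y\mid Z_i)\ge(\lambda_i-1)\sum_jI(W_j;Y\mid Z_i).
\]
On the left, $I(W;Y\mid Z_i)=I(S;Y\mid Z_i)=s_i-s_{i+1}$. On the right, $W_f$ is a function of $S$ for $f\in\cE$, so $I(W_f;Y\mid Z_i)=I(W_f;Z_{i+1}\mid Z_i)$. For $h\notin\cE$, the message $S_h$ is a function of $W_h$, so $I(W_h;Y\mid Z_i)\ge I(S_h;Z_{i+1}\mid Z_i)$. Hence
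\[
\lambda_i(s_i-s_{i+1})\ge(\lambda_i-1)(t_i-t_{i+1}).
\]
Sum this over $0\le i\le L$. Since $s_{L+1}=t_{L+1}=0$, summation by parts gives
\[
s_0\ge\delta\sum_{i=1}^L(t_i-s_i)\ge\delta\sum_{i=1}^L\sum_{f\in\cE}H(W_f\mid Z_i),
\]
where the last step is subadditivity of entropy. We have $s_0\le d\beta_e$, and the chain $(Z_i)$ does not depend on $\cE$. Averaging over $\cE$ yields
\begin{equation}\label{eq:sumA}
d\beta_e\ge\frac en\,\delta\sum_{i=1}^LA_i .
\end{equation}

\textbf{Step 3 (Evaluating the sum):} Extending by $W$ shows that $T_i\ge0$. Since $\lambda_L=n$, \eqref{eq:R} then gives $T_L=0$. The trivial extension shows that, for $0\le i<L$,
\begin{equation}\label{eq:T}
T_{i+1}=A_{i+1}-\lambda_{i+1}R_{i+1}\ge A_i-\lambda_{i+1}R_i=T_i-\delta R_i .
\end{equation}
Because $A_{i+1}\le A_i$, this implies $R_{i+1}\le R_i$. As $T_0=F$, we conclude that $T_i\ge(F-i\delta R_0)^+$.

Now use $A_i=T_i+\lambda_iR_i$ and~\eqref{eq:T}:
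\[
\delta\sum_{i=1}^LA_i\ge\delta\sum_{i=1}^{L-1}T_i+\sum_{i=1}^{L-1}\lambda_i(T_i-T_{i+1})=T_1+2\delta\sum_{i=1}^{L-1}T_i .
\]
Insert the lower bounds on $T_i$ and let $L\to\infty$. By~\eqref{eq:R}, $R_0>0$ and $F/R_0\le d/e\le n-1$. So the resulting lower bound tends to
\[
F+2\int_0^{n-1}(F-vR_0)^+\,dv=F+\frac{F^2}{R_0}=\frac{FA_0}{A_0-F}\ge\frac{Fn\alpha}{n\alpha-F},
\]
where the last step uses $A_0\le n\alpha$. Together with~\eqref{eq:sumA}, this proves~\eqref{eq:lower}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{dimakis} A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright, and K. Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 9, 2010.
\bibitem{layered} C. Tian, B. Sasidharan, V. Aggarwal, V. A. Vaishampayan, and P. V. Kumar, ``Layered exact-repair regenerating codes via embedded error correction and block designs,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 4, 2015.
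\bibitem{det} M. Elyasi and S. Mohajer, ``Determinant coding: A novel framework for exact-repair regenerating codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, no. 12, 2016.
\bibitem{prakash} N. Prakash and M. N. Krishnan, ``The storage-repair-bandwidth trade-off of exact repair linear regenerating codes for the case $d=k=n-1$,'' arXiv:1501.03983.
\bibitem{shortened} I. M. Duursma, ``Shortened regenerating codes,'' arXiv:1505.00178.
\bibitem{tian} C. Tian, ``Exact storage--repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes,'' arXiv:2611.40189.
\bibitem{source} M. Elyasi and S. Mohajer, ``Determinant codes with helper-independent repair for single and multiple failures,'' arXiv:1812.01142.
\bibitem{moulin} I. Duursma, X. Li, and H.-P. Wang, ``Multilinear algebra for distributed storage,'' arXiv:2006.08911.
\bibitem{cascade} M. Elyasi and S. Mohajer, ``Cascade codes for distributed storage systems,'' arXiv:1901.00911.
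\bibitem{yebarg} M. Ye and A. Barg, ``Explicit constructions of high-rate MDS array codes with optimal repair bandwidth,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, no. 4, 2017.
\bibitem{zw1} M. Zorgui and Z. Wang, ``Centralized multi-node repair regenerating codes,'' arXiv:1706.05431.
\bibitem{zw2} M. Zorgui and Z. Wang, ``On the achievability region of regenerating codes for multiple erasures,'' arXiv:1802.00104.
\bibitem{shumhu} K. W. Shum and Y. Hu, ``Cooperative regenerating codes,'' arXiv:1207.6762.
\bibitem{fr} M. Fortin and C. Reutenauer, ``Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank,'' \emph{S\'em. Lothar. Combin.}, vol. 52, 2004.
\bibitem{iqs} G. Ivanyos, Y. Qiao, and K. V. Subrahmanyam, ``Constructive non-commutative rank computation is in deterministic polynomial time,'' arXiv:1512.03531.
\bibitem{zy} Z. Zhang and R. W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, no. 4, 1998.
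\bibitem{wz} A. Wang and Z. Zhang, ``Exact cooperative regenerating codes with minimum-repair-bandwidth for distributed storage,'' in \emph{Proc. IEEE INFOCOM}, 2013.
\end{thebibliography}
\end{document}
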